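\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Eigenvalue Cutoff for Team Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textsc{Abstract.} \citet{Libgober2026} studies an organization whose task states follow a Gaussian process and whose headquarters has limited attention. He shows that more attention shrinks teams, and that raising a covariance eigenvalue expands or shrinks them according to whether that eigenvalue lies below or above a cutoff. I give a short, self-contained proof of both theorems. When headquarters' errors are measured as shares of prior variance, the attention constraint no longer involves the eigenvalues. One convexity inequality then solves the attention problem and also differentiates its value. The proof assumes no water-filling theorem and never differentiates the water level.

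\medskip
\textsc{Keywords.} Team size, rational inattention, Gaussian processes, envelope theorem.
\end{quote}

\section{Introduction}

\begin{quote}\footnotesize
Hence a wealth of information creates a poverty of attention and a need to allocate that attention efficiently among the overabundance of information sources that might consume it.

---\citet{Simon1971}
\end{quote}

This paper gives a simpler proof of the main results of \citet{Libgober2026}, which describe how an organization's team size responds to the variation in its tasks.

To fix ideas, think of a retail chain whose head office follows national demand closely and local demand hardly at all. Grouping stores into larger districts leaves the head office with fewer units to coordinate, but makes it costlier for each store to suit its own customers. If demand becomes more volatile, should districts grow? In Libgober's model, the answer depends on which principal component of demand carries the new variance. There is a cutoff such that growth in any smaller component expands teams and growth in any larger one shrinks them.

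The difficulty in proving this is that headquarters may choose any signal about an entire stochastic process, and chooses again when the process changes. Its attention is then reallocated, and components may enter or leave the set that it follows.

I describe a signal by the \emph{share} of each component's variance that it leaves unresolved. An attention budget puts a lower bound on the product of these shares, and this bound depends on neither the variances nor team size. The variances appear only as weights in a linear objective. The key step is an inequality saying that any departure from the optimal shares costs at least a multiple of its squared length. This verifies that those shares are optimal. It also shows that reallocating attention after a small change in the variances yields only a second-order gain, so the reallocation never has to be computed.

What remains is to compare a margin with an average. Team size increases with the variance-weighted average of the unresolved shares. Giving one component more weight raises this average when that component's share is above it, and lowers it when the share is below. Larger components have smaller shares, which gives the cutoff.

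\section{Literature}

The model and Theorems \ref{thm:attention} and \ref{thm:cutoff} are due to \citet{Libgober2026}, where the theorems carry the same numbers. The statistic $R$ and the formula for the cutoff below are also his. His model joins the adaptation--coordination tradeoff of \citet{MarschakRadner1972} and \citet{DesseinSantos2006} to the Gaussian environments of \citet{Callander2011}.

His proof has two stages. The first solves a sequence of truncated attention problems using a finite-dimensional result of \citet{KoszegiMatejka2020}. It relates these problems to the process through invertible evaluation matrices and lower semicontinuity of mutual information, and shows that their multipliers stabilize and their values converge. The second stage differentiates the water level, treats attended and unattended components separately, and matches one-sided derivatives where the two groups meet. I keep his use of Riemann sums and martingale convergence, but take limits only of second moments. The other steps just listed are not needed.

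The solution of the attention problem, known as reverse water-filling, is classical \citep{Kolmogorov1956,Berger1971}. Lemma \ref{lem:shares} adapts the textbook argument for Gaussian vectors \citep[Section 10.3.3]{CoverThomas2006}. Its entropy inequality is the lower bound of \citet{Shannon1959}, surveyed by \citet{GastparSula2024}. Optimizing over posterior variances in place of signals is also standard in finite dimensions \citep{KoszegiMatejka2020,MiaoWuYoung2022}, and a matrix version of the constraint set used here appears in \citet{StilesWornell2026}. Quoting the classical formula would shorten Libgober's first stage but leave the second. Here the inequality that proves the formula supplies its derivative too.

That step also draws on familiar ideas. Differentiating a value function by trapping it between two tangent functions is the method of \citet{BenvenisteScheinkman1979} and \citet{ClausenStrub2020}; see also \citet{MilgromSegal2002}. Quadratic growth is a standard route to such bounds \citep{BonnansShapiro2000}. My contribution is to apply it through inequality (\ref{eq:growth}), and the shorter proof that results.

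\section{Model}\label{sec:model}

I work with the baseline model of \citet{Libgober2026}, with workers' optimal actions already substituted in.

\medskip
\noindent\textbf{Setting} Task $x\in[0,1]$ has state $W_0(x)$, where $W_0$ is a centered Gaussian process with continuous covariance kernel $C$. Total variance is $T=\int_0^1C(x,x)\,dx$. As in Libgober's Assumption 1, the covariance operator has infinitely many positive eigenvalues. I list them with multiplicity, in any order, as $\lambda=(\lambda_j)_{j\ge1}$, and write $\lambda_{\max}$ for the largest.

\medskip
\noindent\textbf{Adaptation Loss} Team size is a real number $k\ge1$ and produces an expected adaptation loss of $f(k)T/2$. The hypotheses of the two theorems are maintained throughout: $f$ is convex and differentiable, $f(1)=1$, and $0<f'(1)<1/2$.

\medskip
\noindent\textbf{Coordination Loss} Team $u\in[0,1/k]$ has state $W_1(u)=W_0(ku)/2$. A \emph{signal} is a jointly measurable real process $S$ on $[0,1/k]$, defined on the same (possibly enlarged) probability space. Its $\sigma$-field must be generated, up to null sets, by countably many values $S(d_1),S(d_2),\ldots$. It need not be Gaussian. Given an attention budget $\rho\in[0,\infty)$, the signal is \emph{feasible} if
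\begin{equation}\label{eq:MI}
I(W_1;S):=\sup_{M\subset[0,1/k]\text{ finite}}I\big((W_1(u))_{u\in M};(S(u))_{u\in M}\big)\le\rho,
\end{equation}
with mutual information in nats. Headquarters predicts $b(u)=\E[W_1(u)\mid S]$, and the expected coordination loss is $\int_0^{1/k}\E[(W_1(u)-b(u))^2]\,du$.

\medskip
\noindent\textbf{Objective} The organization picks $k$ and a feasible signal to minimize the sum of the two losses.

\subsection{Warm-Up: A Given Unresolved Share}\label{sec:warmup}

Suppose the coordination loss equals $RT/(4k)$ for some $R$ that does not depend on $k$. (With no attention, $R=1$.) The total loss then has derivative
\[
\frac{T}{4k^2}\,\big(g(k)-R\big),\qquad\text{where }g(k):=2k^2f'(k).
\]
Because $f$ is convex and differentiable, $f'$ is continuous and nondecreasing. So $g$ is continuous, and for $k'>k\ge1$,
\[
g(k')-g(k)\ge2f'(k)(k'^2-k^2)\ge4f'(1)(k'-k).
\]
Thus $g$ maps $[1,\infty)$ onto $[2f'(1),\infty)$, and its inverse is strictly increasing and Lipschitz. The unique optimal team size is
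\begin{equation}\label{eq:k}
k^*=g^{-1}\big(\max\{R,\,2f'(1)\}\big).
\end{equation}
The next section shows that the minimal coordination loss always has this form.

\section{Using Shares to Solve the Attention Problem}\label{sec:attention}

The one result I need from spectral theory is the Karhunen--Lo\`eve theorem \citep{Loeve1978}. It states that the $\lambda_j$ have continuous orthonormal eigenfunctions $\phi_j$, that $\sum_j\lambda_j=T$, and that
\begin{equation}\label{eq:KL}
W_0(x)=\sum_j\sqrt{\lambda_j}\,\phi_j(x)Z_j,\qquad Z_j:=\frac1{\sqrt{\lambda_j}}\int_0^1W_0(x)\phi_j(x)\,dx.
\end{equation}
The series converges in $L^2$ uniformly in $x$, the integrals are $L^2$ limits of Riemann sums, and the \emph{modes} $Z_j$ are independent standard normals.

Define the share of mode $j$ that a signal leaves unresolved by
\[
\theta_j(S):=\E\big[(Z_j-\E[Z_j\mid S])^2\big]\le1,
\]
and let
\[
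\Theta_\rho:=\Big\{\theta\in(0,1]^{\mathbb N}:\ \sum_j\log\theta_j\ge-2\rho\Big\}.
\]
This set depends on neither $\lambda$ nor $k$. The following lemma lets it stand in for the set of feasible signals. Proofs are in Appendix \ref{app:proofs}.

\begin{lemma}\label{lem:shares}
Fix $k\ge1$ and $\rho\ge0$.
\begin{enumerate}[(a),nosep]
\item The coordination loss of a signal $S$ is $\frac1{4k}\sum_j\lambda_j\theta_j(S)$.
\item If $S$ is feasible, then $\theta(S)\in\Theta_\rho$.
\item If $\theta\in\Theta_\rho$ has only finitely many coordinates below $1$, then $\theta=\theta(S)$ for some feasible $S$.
\end{enumerate}
\end{lemma}

\noindent The object to study is therefore
\[
D(\lambda):=\inf_{\theta\in\Theta_\rho}\sum_j\lambda_j\theta_j .
\]
The candidate minimizer is
\begin{equation}\label{eq:water}
\theta_j^*:=\min\{1,\mu/\lambda_j\},\qquad\text{where }\mu\in(0,\lambda_{\max}]\text{ solves }\sum_j\log\max\{1,\lambda_j/\mu\}=2\rho .
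\end{equation}
Since $\lambda_j\to0$, the last sum has finitely many nonzero terms when $\mu$ is bounded away from zero. It falls continuously and strictly from $\infty$ to $0$ on $(0,\lambda_{\max}]$. Hence the \emph{water level} $\mu$ is well defined, and it falls continuously and strictly from $\lambda_{\max}$ to $0$ as $\rho$ goes from $0$ to $\infty$.

\begin{proposition}\label{prop:value}
Every $\theta\in\Theta_\rho$ satisfies
\begin{equation}\label{eq:growth}
\sum_j\lambda_j(\theta_j-\theta_j^*)\ge\frac\mu2\sum_j(\theta_j-\theta_j^*)^2 .
\end{equation}
Consequently $D(\lambda)=\sum_j\lambda_j\theta_j^*$, an optimal signal exists, and its coordination loss is $D(\lambda)/(4k)$. Moreover, for every positive summable sequence $\lambda+v$,
\begin{equation}\label{eq:sandwich}
-\frac1{2\mu}\sum_jv_j^2\ \le\ D(\lambda+v)-D(\lambda)-\sum_j\theta_j^*v_j\ \le\ 0 .
\end{equation}
\end{proposition}

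\noindent The upper bound in (\ref{eq:sandwich}) holds because headquarters can keep its old shares. The lower bound limits what it can gain by changing them. Both use only the unperturbed $\mu$ and $\theta^*$, and both hold whether or not an eigenvalue crosses the water level.

The warm-up now applies with
\begin{equation}\label{eq:R}
R=\frac{D(\lambda)}T=\sum_j\frac{\lambda_j}T\,\theta_j^*=\frac1T\sum_j\min\{\lambda_j,\mu\},
\end{equation}
the variance-weighted average of the optimal shares.

\section{Complexity and Team Size}\label{sec:teamsize}

By (\ref{eq:k}), both theorems are statements about $R$. The first concerns the attention budget.

\begin{theorem}\label{thm:attention}
There is a $\bar\rho\in(0,\infty)$ such that $k^*$ exceeds $1$ and is strictly decreasing in $\rho$ on $[0,\bar\rho)$, while $k^*=1$ for $\rho\ge\bar\rho$.
\end{theorem}

The second concerns the variance of a single mode. For $t>-\lambda_i$, let $k_i^*(t)$ be the optimal team size under the continuous covariance kernel
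\[
C_{i,t}(x,x')=C(x,x')+t\,\phi_i(x)\phi_i(x').
\]
This kernel has the eigenvalues of $C$, except that $\lambda_i$ becomes $\lambda_i+t$. Below, $\mu$, $\theta^*$, $T$, $R$ and $k^*$ are the values at $t=0$.

\begin{theorem}\label{thm:cutoff}
Fix $\rho\in(0,\bar\rho)$ and set $\bar\lambda:=\mu/R$. Then $\mu<\bar\lambda<\lambda_{\max}$, and the following hold for every $i$.
\begin{enumerate}[(a)]
\item If $f$ is twice differentiable at $k^*$, then
\[
\left.\frac{dk_i^*(t)}{dt}\right|_{t=0}=\frac{\theta_i^*-R}{T\,g'(k^*)},
\]
which is positive if $\lambda_i<\bar\lambda$, negative if $\lambda_i>\bar\lambda$, and zero if $\lambda_i=\bar\lambda$.
\item Whether or not $f''(k^*)$ exists, if $\lambda_i\ne\bar\lambda$ then $(k_i^*(t)-k^*)/t$ has the strict sign of $\bar\lambda-\lambda_i$ for all small $t\neq0$. If $\lambda_i=\bar\lambda$, then $k_i^*$ has derivative zero at $t=0$.
\end{enumerate}
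\end{theorem}

\noindent Part (a) is Libgober's theorem. He describes $f$ as smooth and his proof uses its second derivative, so I have made that requirement explicit. It cannot be dropped from a statement about $dk_i^*/dt$.\footnote{Given any kernel and any $\rho>0$, take $f(k)=1+\frac R8(k-1)+\max\{k-2,0\}^2$. Then $k^*=2$, and $g$ has one-sided derivatives $R$ and $R+16$ there. By (\ref{eq:marginal}), $k_i^*$ has a kink at $t=0$ whenever $\lambda_i\ne\bar\lambda$.} Part (b) shows that the direction of the effect does not depend on it.

The theorem rests on the identity
\begin{equation}\label{eq:marginal}
\frac{\partial R}{\partial\lambda_i}=\frac{\theta_i^*-R}{T},
\end{equation}
which is what one would get by differentiating the average in (\ref{eq:R}) with the shares held fixed. For the growth of a mode to shrink teams, it is not enough that headquarters attends to it. Headquarters must resolve a larger fraction of that mode than it does of total variance.

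\section{Conclusion}

The baseline results of \citet{Libgober2026} follow from two facts. Attention bounds the product of the unresolved shares, and the coordination loss grows at least quadratically away from the optimal shares. I have not revisited his extensions to hierarchies, endogenous complexity, divisions, training or link costs. Since (\ref{eq:sandwich}) allows all eigenvalues to move at once, it may be of use there as well.

\appendix

\section{Proofs}\label{app:proofs}

Besides (\ref{eq:KL}), the proofs use $L^2$ martingale convergence, the data processing inequality, and basic properties of differential entropy $h$ \citep[Chapters 2 and 8]{CoverThomas2006}. These are that $h$ is translation invariant, subadditive and not increased by conditioning, and that among vectors with covariance $\Sigma$ the Gaussian has the largest entropy, $\frac12\log\det(2\pi e\Sigma)$.

\begin{proof}[Proof of Lemma \ref{lem:shares}]
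Relabel team $u$ as $x=ku$, so that signals are indexed by $[0,1]$. Neither the relabeling nor the factor $1/2$ in $W_1$ affects (\ref{eq:MI}), so $I(W_1;S)=I(W_0;S)$.

\medskip
(a) The map $U\mapsto U-\E[U\mid S]$ is a linear contraction of $L^2$. Applying it to (\ref{eq:KL}) gives
\[
W_0(x)-\E[W_0(x)\mid S]=\sum_j\sqrt{\lambda_j}\,\phi_j(x)\big(Z_j-\E[Z_j\mid S]\big)
\]
in $L^2$, uniformly in $x$. By orthonormality of the $\phi_j$, the mean square integrates over $[0,1]$ to $\sum_j\lambda_j\theta_j(S)$. Returning to $W_1$ multiplies this by $1/(4k)$.

\medskip
(b) Fix $n$ and let $Z=(Z_1,\ldots,Z_n)$. Let $X^m$ be the vector of Riemann sums for $Z$ on a grid of width $1/m$, and let $Y^m=\E[Z\mid S(d_1),\ldots,S(d_m)]$. Then $X^m\to Z$ and $Y^m\to\E[Z\mid S]$ in $L^2$. In particular $\det\Cov(X^m)\to1$, so $X^m$ is a nondegenerate Gaussian vector for large $m$.

The vectors $X^m$ and $Y^m$ are functions of $W_0$ and of $S$, respectively, on one finite set: the grid together with $d_1,\ldots,d_m$. Data processing gives $I(X^m;Y^m)\le\rho$. As this is finite, $X^m$ has a conditional density given $Y^m$, and
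\begin{align*}
\rho\ge h(X^m)-h(X^m-Y^m\mid Y^m)&\ge h(X^m)-\sum_{j\le n}h(X_j^m-Y_j^m)\\
&\ge\frac12\log\frac{\det\Cov(X^m)}{\prod_{j\le n}\E[(X_j^m-Y_j^m)^2]} .
\end{align*}
Letting $m\to\infty$ yields $\prod_{j\le n}\theta_j(S)\ge e^{-2\rho}$. Since $n$ was arbitrary, $\theta(S)\in\Theta_\rho$.

\medskip
(c) Let $J=\{j:\theta_j<1\}$. Take independent standard normals $\varepsilon_j$, independent of $W_0$, and set
\[
Y_j=\sqrt{1-\theta_j}\,Z_j+\sqrt{\theta_j}\,\varepsilon_j\quad(j\in J),\qquad S(x)=\sum_{j\in J}Y_j\phi_j(x).
\]
The process $S$ has continuous paths, so it is a signal. Observing it is the same as observing $Y_J=(Y_j)_{j\in J}$, because $Y_j=\int_0^1S\phi_j$. Gaussian conditioning then gives $\theta_j(S)=\theta_j$ for all $j$. Finally, $Y_J$ is independent of $W_0$ given $Z_J$, so data processing on each finite set gives
\[
I(W_0;S)\le I(Z_J;Y_J)=-\frac12\sum_{j\in J}\log\theta_j\le\rho.\qedhere
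\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
Let $\theta\in\Theta_\rho$ and $\delta=\theta-\theta^*$. On $(0,1]$, the function $s\mapsto\lambda_js-\mu\log s$ is minimized at $\theta_j^*$ and has second derivative $\mu/s^2\ge\mu$. Therefore
\[
\lambda_j\delta_j\ge\mu\,(\log\theta_j-\log\theta_j^*)+\frac\mu2\,\delta_j^2 .
\]
Sum over $j$. Since $\sum_j\log\theta_j\ge-2\rho=\sum_j\log\theta_j^*$, this proves (\ref{eq:growth}). So $\theta^*\in\Theta_\rho$ attains $D(\lambda)$. Only finitely many of its coordinates are below $1$, so Lemma \ref{lem:shares} shows that $D(\lambda)/(4k)$ is the minimal coordination loss and is attained.

Now add $\sum_jv_j\delta_j$ to both sides of (\ref{eq:growth}) and complete the square:
\[
\sum_j(\lambda_j+v_j)\delta_j\ge\sum_j\Big(\frac\mu2\,\delta_j^2+v_j\delta_j\Big)\ge-\frac1{2\mu}\sum_jv_j^2 .
\]
The infimum of the left side over $\theta\in\Theta_\rho$ is the middle term of (\ref{eq:sandwich}). It is at most $0$, because $\delta=0$ is allowed.
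\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attention}]
The sum $\sum_j\min\{\lambda_j,\mu\}$ is continuous in $\mu$ by dominated convergence, and it rises strictly from $0$ to $T$ on $[0,\lambda_{\max}]$. By (\ref{eq:water}) and (\ref{eq:R}), $R$ therefore falls continuously and strictly from $1$ to $0$ as $\rho$ goes from $0$ to $\infty$. Let $\bar\rho$ be the budget at which $R=2f'(1)\in(0,1)$, and apply (\ref{eq:k}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Since $\rho>0$, the shares $\theta_j^*$ have minimum $\mu/\lambda_{\max}<1$ and maximum $1$. Their weighted average $R$ lies strictly between these values, so $\mu<\bar\lambda<\lambda_{\max}$. Because $R<1$, the difference $\theta_i^*-R=\min\{1,\mu/\lambda_i\}-R$ has the sign of $\mu/\lambda_i-R$, which is the sign of $\bar\lambda-\lambda_i$.

Let $R_i(t)$ be the value of $R$ under $C_{i,t}$. Taking $v_i=t$ and all other $v_j=0$ in (\ref{eq:sandwich}) gives
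\[
R_i(t)=\frac{RT+\theta_i^*t+O(t^2)}{T+t}=R+\frac{\theta_i^*-R}{T}\,t+O(t^2),
\]
which proves (\ref{eq:marginal}). Since $\rho<\bar\rho$, we have $R>2f'(1)$, so (\ref{eq:k}) gives $k_i^*(t)=g^{-1}(R_i(t))$ for small $t$. Part (b) follows because $g^{-1}$ is strictly increasing and Lipschitz. If $f''(k^*)$ exists, then $g'(k^*)=4k^*f'(k^*)+2(k^*)^2f''(k^*)>0$, and the chain rule gives part (a).
\end{proof}

\end{document}
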